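\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sk}{\mathbb{S}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\dom}{\mathfrak{d}}
\newcommand{\bdd}{\mathfrak{b}}
\newcommand{\set}[2]{\left\{ #1 : #2 \right\}}
\newcommand{\seq}[2]{\left\langle #1 : #2 \right\rangle}
\newcommand{\ch}{\ensuremath{\mathsf{CH}}\xspace}
\newcommand{\gch}{\ensuremath{\mathsf{GCH}}\xspace}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}\xspace}
\newcommand{\MH}{\ensuremath{\mathsf{MH}}\xspace}

\begin{document}

\title{On $\mathsf{MH}$, pathways, and greedy $P$-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barriga-Acosta, Brian, and Dow showed that Roitman's Model Hypothesis ($\mathsf{MH}$) yields a pathway, that a pathway yields a $P$-point in $\omega^*$, and hence that $\mathsf{MH}$ is not provable in $\mathsf{ZFC}$. We give a short proof. We show that
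(1) a pathway determines a list of subsets of $\omega$ from which greedy selection produces a $P$-point;
(2) by a density argument, there are no pathways after adding more than $\mathfrak c$ Sacks reals side by side to any ground model;
(3) therefore $\mathsf{MH}$ can fail, even while Roitman's principle $\Delta$ holds, and no model without $P$-points is needed to see this.
\end{abstract}

\maketitle

\section{Introduction}

One case of the \emph{box product problem} concerns the normality of $\square(\w+1)^\w$. M. E. Rudin \cite{Rudin} proved that this space is paracompact under \ch. Roitman \cite{Roitman} later isolated two much weaker hypotheses that suffice, the Model Hypothesis \MH and its consequence $\Delta$, without deciding whether either is provable in \zfc.

P. E. Cohen \cite{Cohen} introduced \emph{pathways} for a different purpose, namely to find $P$-points in random real extensions. His construction of a pathway has a gap (see the appendix to \cite{CG}, and see \cite{DG} for $P$-points in such extensions), but his construction of a $P$-point from a pathway is sound.

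Barriga-Acosta, Brian, and Dow \cite{BBD} brought these subjects together. Allowing pathways of any length, they proved the following main theorem:
\begin{itemize}
\item[(1)] If \MH holds then there is a pathway, and if there is a pathway then there is a $P$-point. Moreover, \MH is not provable in \zfc.
\end{itemize}
They supplemented it with two results about the failure of \MH:
\begin{itemize}
\item[(2)] \MH can fail while $\Delta$ holds.
\item[(3)] No pathway exists after adding $\lambda$ Sacks reals side by side to a model of \gch, if $\lambda$ is the successor of an uncountable regular cardinal.
\end{itemize}
We give short proofs of all three. The results of \cite{BBD} on ccc extensions are a separate matter and are not treated here.

The earlier constructions of a $P$-point from a pathway \cite{Cohen,FB,BBD} adapt Ketonen's argument for $\dom=\cont$ in \cite{Ketonen}. The most economical one we know, and the closest to ours, is due to Fern\'andez-Bret\'on \cite[Section 4.1]{FB}. Both there and in \cite{BBD}, one builds a chain of filters. At each step one extends the current filter to an auxiliary ultrafilter, diagonalizes the sequences from that ultrafilter which are coded at the current level of the pathway, and checks that the result is a filter base coded at the next level. Dow and Guzm\'an \cite[Section 5]{DG}, working from a related hypothesis, alternate in a similar way between maximal centered families and diagonalization.

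In Section~\ref{sec:P} we remove this alternation. We list all candidate sets in advance, and keep each one that is compatible with those already kept. This procedure cannot get stuck, so there is no induction hypothesis to maintain. A single ultrafilter is chosen at the end, and one identity shows that it is a $P$-point. The candidates themselves are not new. They are Ketonen's diagonal sets, with decreasing sequences represented by functions as in \cite{FB}, and we write them in the form $\set{k}{g(k)>\varphi(k)}$.

In Section~\ref{sec:S} we prove (3) by a density argument, which replaces the analysis of names and the thinning of a stationary family of conditions in \cite{BBD}. It works for every $\lambda>\cont$ and needs no assumption on the ground model. It also gives (2) and the last assertion of (1). Thus we do not rely on the consistency of there being no $P$-points, a theorem of Shelah (see \cite{Wimmers}, and \cite{CG,CGV} for later proofs). For (1)--(3) we quote only three standard facts about products of Sacks forcing.

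\section{\MH, $\Delta$, and pathways}

We begin with the definitions. A set $A\subseteq\w^\w$ \emph{dominates} a function $f$ if $f\leq^* g$ for some $g\in A$. As usual, $H(\w_1)$ is the set of hereditarily countable sets.

\begin{itemize}
\item[\MH:] $H(\w_1)$ is the union of an increasing sequence $\seq{M_\alpha}{\alpha<\kappa}$ of elementary submodels, where $\kappa$ is a cardinal, such that each $M_{\alpha+1}\cap\w^\w$ contains a function not dominated by $M_\alpha\cap\w^\w$.
\end{itemize}

Let $\partial\w^\w$ consist of the functions into $\w$ whose domain is an infinite, co-infinite subset of $\w$.

\begin{itemize}
\item[$\Delta$:] One can assign a function $h_x\in\w^\w$ to each $x\in\partial\w^\w$ so that the following holds. Suppose $x$ and $y$ agree at all but finitely many points of their common domain, and $x\setminus y$ and $y\setminus x$ are infinite. Then $x(n)\leq h_y(n)$ for infinitely many $n\in\mathrm{dom}(x\setminus y)$, or $y(n)\leq h_x(n)$ for infinitely many $n\in\mathrm{dom}(y\setminus x)$.
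\end{itemize}

We need only the known observation that $\Delta$ follows from $\bdd=\dom$. In that case some dominating family is linearly ordered by $\leq^*$, and we choose $h_x$ from it so that $x\leq^* h_x$ on $\mathrm{dom}(x)$. The first alternative holds if $h_x\leq^* h_y$, and the second if $h_y\leq^* h_x$.

A \emph{Turing ideal} is a set $A\subseteq\w^\w$ closed under joins and Turing reducibility. In other words, any function computable from finitely many given members of $A$ is again in $A$. A \emph{pathway}, in the sense of \cite{BBD}, is an increasing sequence $\seq{A_\alpha}{\alpha<\kappa}$ of Turing ideals, where $\kappa$ is a cardinal, such that
\begin{itemize}
\item[$\circ$] $\bigcup_{\alpha<\kappa}A_\alpha=\w^\w$, and
\item[$\circ$] each $A_{\alpha+1}$ contains a function not dominated by $A_\alpha$.
\end{itemize}

Finally, a free ultrafilter $\U$ on $\w$ is a \emph{$P$-point} if every $g\in\w^\w$ is constant or finite-to-one on some member of $\U$. We write $\lim_\U g=\infty$ if $\set{k}{g(k)>n}\in\U$ for every $n$. This holds exactly when $g$ is constant on no member of $\U$.

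\section{Finding $P$-points greedily}\label{sec:P}

The first implication in (1) is immediate, and we argue as in \cite{BBD}.

\begin{theorem}\label{thm:MH}
If \MH holds, then a pathway exists.
\end{theorem}
\begin{proof}
Let $A_\alpha=M_\alpha\cap\w^\w$. A function computable from $g_1,\dots,g_m\in A_\alpha$ is definable from them in $H(\w_1)$, so it lies in $M_\alpha$ by elementarity. Thus $A_\alpha$ is a Turing ideal. The other requirements are part of \MH.
\end{proof}

For $g,\varphi\in\w^\w$, write
$$[g>\varphi]\,=\,\set{k\in\w}{g(k)>\varphi(k)}.$$
If $\varphi$ is finite-to-one, then $g$ is finite-to-one on $[g>\varphi]$. To make this set infinite we want $\varphi$ to grow slowly, so we invert an undominated function.

\begin{lemma}\label{lem:slow}
Suppose a Turing ideal $A$ does not dominate $f$. Then $f$ computes a finite-to-one $\varphi\in\w^\w$ such that $[g>\varphi]$ is infinite for every $g\in A$ with unbounded range.
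\end{lemma}
\begin{proof}
Let $\varphi(k)=\min\set{n}{k\leq n+f(n)}$. This function is finite-to-one and computable from $f$. Given $g\in A$ with unbounded range, let $k_n$ be least with $g(k_n)>n$. The function $n\mapsto k_n$ is in $A$, so $k_n<f(n)$ for infinitely many $n$. For each such $n$ we have $\varphi(k_n)\leq n<g(k_n)$. Hence $g$ takes arbitrarily large values on $[g>\varphi]$.
\end{proof}

\begin{theorem}\label{thm:P}
If a pathway exists, then $\w^*$ has a $P$-point.
\end{theorem}
\begin{proof}
Let $\seq{A_\alpha}{\alpha<\kappa}$ be a pathway, and apply Lemma~\ref{lem:slow} to each $A_\alpha$ to get $\varphi_\alpha\in A_{\alpha+1}$. Make a well-ordered list of the sets
$$[g>\varphi_\alpha]\qquad(\alpha<\kappa,\ g\in A_\alpha),$$
with one entry for each pair $(\alpha,g)$, and with smaller values of $\alpha$ coming first. Go through the list, and keep an entry if and only if its intersection with any finitely many (possibly zero) previously kept entries is infinite. Any finitely many kept sets have infinite intersection, so some free ultrafilter $\U$ contains all the kept sets.

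To see that $\U$ is a $P$-point, suppose $\lim_\U g=\infty$, and fix $\alpha$ with $g\in A_\alpha$. As $g$ is finite-to-one on $[g>\varphi_\alpha]$, it suffices to show that this entry was kept.

An intersection of finitely many entries kept before it has the form
$$X\,=\,Y\cap[g_1>\varphi_\alpha]\cap\dots\cap[g_m>\varphi_\alpha],$$
where $m\geq 0$, each $g_i$ is in $A_\alpha$, and $Y$ is the intersection of those entries that come from levels $\beta<\alpha$ (with $Y=\w$ if there are none). Each entry from level $\beta$ is computable from two members of $A_{\beta+1}\subseteq A_\alpha$. So $A_\alpha$ contains the characteristic function $\chi_Y$, and therefore also
$$h\,=\,\chi_Y\cdot\min(g,g_1,\dots,g_m).$$
Each $g_i$ exceeds the finite-to-one function $\varphi_\alpha$ on a member of $\U$, so $\lim_\U g_i=\infty$. Since $\lim_\U g=\infty$ and $Y\in\U$, we get $\lim_\U h=\infty$. In particular $h$ has unbounded range, and by the choice of $\varphi_\alpha$ the set
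$$[h>\varphi_\alpha]\,=\,X\cap[g>\varphi_\alpha]$$
is infinite. Hence $[g>\varphi_\alpha]$ was kept.
\end{proof}

The same proof extends to a $P$-point any free filter generated by fewer than $\mathrm{cf}(\kappa)$ sets (compare \cite{Ketonen} and the corresponding remark in \cite[Section 3]{BBD}). The characteristic functions of the generators lie in a single $A_\beta$. Declare the generators kept at the outset, list only the levels $\alpha\geq\beta$, and absorb any generators occurring in $X$ into $Y$.

\section{The failure of \MH in Sacks extensions}\label{sec:S}

Let $\Sk$ be Sacks forcing, the set of perfect trees $T\subseteq 2^{<\w}$ under inclusion, and write $[T]$ for the set of branches of $T$. We regard trees as elements of $2^\w$ via a computable enumeration of $2^{<\w}$. The next lemma is the classical device for coding a real into a perfect tree, familiar from the theory of pointed trees (see \cite{Sacks}).

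\begin{lemma}\label{lem:code}
For every perfect tree $T$ and every $z\in 2^\w$ there is a perfect tree $T_z\subseteq T$, computable from $T$ and $z$, such that $z$ is computable from $T$ together with any branch of $T_z$.
\end{lemma}
\begin{proof}
Say that a splitting node of $T$ has \emph{order} $j$ if exactly $j$ of its proper initial segments are splitting nodes of $T$. Let $T_z$ consist of those $t\in T$ such that $t(|s|)=z(n)$ whenever $s\subsetneq t$ is a splitting node of order $2n$. This tree is perfect, because it still splits at its nodes of odd order. Given $x\in[T_z]$, we compute $z(n)$ by using $T$ to find the splitting node $s\subseteq x$ of order $2n$, and reading off $x(|s|)$.
\end{proof}

From now on $\Sk$ and $\cont$ are those of the ground model $V$. Let $\Sk_\lambda$ be the countable support product of $\lambda$ copies of $\Sk$, and let $G$ be $\Sk_\lambda$-generic over $V$. For $\gamma<\lambda$, let $G(\gamma)\subseteq\Sk$ be the filter added at coordinate $\gamma$, and let $W_\gamma$ be the extension of $V$ by all the other coordinates. We use these standard facts:
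\begin{itemize}
\item[(a)] $\w^\w\cap V$ dominates every function in $\w^\w\cap V[G]$ (see \cite{Baumgartner} or \cite{GQ}).
\item[(b)] $\Sk_\lambda$ has the $\cont^+$-chain condition, as does any countable support product of posets of size $\cont$ (by the $\Delta$-system lemma; see \cite[Chapter 15]{Jech}).
\item[(c)] $G(\gamma)$ is $\Sk$-generic over $W_\gamma$ (the product lemma; see \cite[Chapter 15]{Jech}).
\end{itemize}

\begin{theorem}\label{thm:S}
Let $V$ be any model of \zfc, and let $\lambda>\cont$ be a cardinal of $V$. If $G$ is $\Sk_\lambda$-generic over $V$, then $V[G]$ has no pathway.
\end{theorem}
\begin{proof}
Work in $V[G]$, and suppose $\seq{A_\alpha}{\alpha<\kappa}$ is a pathway. No $A_\alpha$ is a dominating family, so by (a) each $A_\alpha$ omits some function from $V$. Passing to the graph of that function, we see that
\begin{equation}\tag{$*$}
2^\w\cap V\not\subseteq A_\alpha\quad\text{for every }\alpha<\kappa.
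\end{equation}
For each $r\in 2^\w\cap V$, choose $\alpha(r)$ with $r\in A_{\alpha(r)}$. By $(*)$ these ordinals are cofinal in $\kappa$, so the sets $A_{\alpha(r)}$ cover $\w^\w$. Let
$$D_r\,=\,\set{S\in\Sk}{[S]\cap A_{\alpha(r)}=\emptyset}.$$

Each $D_r$ is dense in $\Sk$. Indeed, given $T\in\Sk$, take $\beta\geq\alpha(r)$ with $T\in A_\beta$, and use $(*)$ to pick $z\in(2^\w\cap V)\setminus A_\beta$. The tree $T_z$ of Lemma~\ref{lem:code} is in $V$. It has no branch in $A_\beta$, since such a branch together with $T$ would compute $z$. So $T_z\in D_r$.

Now $\set{(r,S)}{S\in D_r}$ is a subset of $(2^\w\cap V)\times\Sk$, a set of size $\cont$ in $V$. By (b), a nice name for it involves at most $\cont$ conditions, hence at most $\cont$ coordinates. If $\gamma<\lambda$ is any other coordinate, then every $D_r$ belongs to $W_\gamma$. By (c), $G(\gamma)$ meets every $D_r$. The Sacks real added at $\gamma$ is a branch of every tree in $G(\gamma)$, so it lies in no $A_{\alpha(r)}$. This is a contradiction.
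\end{proof}

\begin{corollary}\label{cor:main}
If \zfc is consistent, then so is $\zfc+\Delta+\neg\MH$. In particular, \MH is not provable in \zfc.
\end{corollary}
\begin{proof}
Force with $\Sk_{\w_2}$ over a model of \ch. By Theorems~\ref{thm:MH} and~\ref{thm:S}, \MH fails in the extension. By (a), the extension satisfies $\bdd=\dom=\aleph_1$, and hence $\Delta$.
\end{proof}

This completes the proof of (1)--(3). As observed in \cite{BBD}, the side-by-side Sacks extensions of a model of \gch do contain $P$-points, by a theorem of Laver \cite{Laver}. So Theorem~\ref{thm:S} also shows that the implication in Theorem~\ref{thm:P} cannot be reversed.

\end{document}
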